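\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\bta}[1]{\beta^{[#1]}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bb}{\mathbf{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\kk}{\widehat{k}}
\newcommand{\lala}{\widehat{\lambda}}
\newcommand{\db}{\bar\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vdet}{v_{\mathrm{det}}}
\newcommand{\ddelta}{\frac{\partial}{\partial\delta}\Big|_{\delta=0}}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator*{\iber}{iBer}
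\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Todd}{Todd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Tautological bundles and integration by parts]{Euler characteristics on
parabolic moduli spaces: tautological bundles and integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Trapeznikova's residue formula for the Euler
characteristics of tautological bundles on moduli spaces of stable parabolic
bundles on a curve. An integration by parts identity, proved on a single moduli
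space from Serre duality and Cauchy's formula, reduces these numbers to Euler
characteristics of line bundles. The residue formula then follows from the
parabolic Verlinde formula by a change of variables.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $C$ is a smooth complex projective curve of genus $g\geq2$ with a
marked point $p$, and $r\geq 2$. A regular parabolic weight $c$
(cf.~\S\ref{S:par}) determines a smooth projective variety $P=P_0(c)$, the moduli
space of $c$-stable rank-$r$ bundles with trivial determinant and a full flag at
$p$. It carries line bundles $\LL(k;\lambda)$, and each dominant weight $\nu$ of
$GL_r$ gives a tautological bundle $U_\nu$ on $P\times C$.

\smallskip
\noindent\textbf{Notation:} $\pi\colon P\times C\to P$ is the projection, $\KK$ is
the canonical bundle of $C$, and $\kk=k+r$.
\smallskip

Szenes and Trapeznikova \cite{ST} expressed $\chi(P,\LL(k;\lambda))$ as a sum of
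iterated residues (Theorem \ref{verlinde}). Trapeznikova \cite[Theorem 3.3]{T}
then found a formula for
\begin{equation}\label{goal}
\chi\bigl(P,\LL(k;\lambda)\otimes\pi_!(U_\nu\otimes\KK^{\frac12})\bigr),
\end{equation}
which is Theorem \ref{main} below. Her proof takes the formula for line bundles as
known and proceeds by induction on the rank. It matches the wall-crossing terms of
the two sides, using a master space and Hecke correspondences, proves two Weyl
antisymmetries for each side, and treats rank 2 separately by adding a second
marked point.

We start from the same formula for line bundles and reach Theorem \ref{main}
without any of these steps. The weight $c$, the rank $r$ and the level $k$ stay
fixed.

The idea is as follows. The formula for \eqref{goal} arises from the one for line
bundles by deforming the quadratic form $\kk K$ on the Cartan subalgebra to
$Q=\kk K-\delta\phi^\nu$, where $\phi^\nu$ is a character. We write its two sides
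in terms of an integral $I(u,G)$ over $P$ and a residue $J(u,G)$, where $u$ is the
gradient of $Q$ and $G$ is a test function. To first order, the deformation of $u$
is induced by a substitution $x\mapsto x-\delta v(x)$. We show that $I$ and $J$
respond to such a substitution in the same way:
\begin{equation}\label{idea}
\begin{aligned}
\ddelta I(u-\delta u'v,G)&=I(u,L_vG),\\
\ddelta J(u-\delta u'v,G)&=J(u,L_vG),
\end{aligned}
\end{equation}
with one explicit first-order operator $L_v$. For $J$ this is a change of variables
in a contour integral. For $I$, we turn $v$ into a derivation of the algebra of
differential forms on $P$ and integrate by parts. The formula for line bundles says
that $I=J$ before the deformation, so \eqref{idea} gives the theorem.

\subsection{Remarks}
Besides textbook material, we use the basic facts on $P$ listed in \S\ref{S:par}
and the published Theorem \ref{verlinde}. The latter concerns line bundles only,
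and it is an input of the original proof as well \cite[\S5.3]{T}. We need just its
statement. No result proved in \cite{T} is used, and the reduction of \eqref{goal}
to line bundles (Corollary \ref{cor}) does not even need Theorem \ref{verlinde}.

Explaining the Hessian by a change of variables is an idea of Witten \cite{W}. His
formulas were proved by symplectic localization by Jeffrey and Kirwan \cite{JK} and
by Meinrenken \cite{Me}, and Teleman and Woodward \cite{TW} proved their
$K$-theoretic counterpart on the moduli stack. Reading off intersection numbers
from the Verlinde formula goes back to Thaddeus \cite{Th} in rank 2.

The closest relatives of our identity for $I$ are the Virasoro constraints, which
likewise compare a derivation of the algebra of tautological classes with a
multiplication operator. They were proved for bundles on curves by Bojko, Lim and
Moreira \cite{BLM} and for parabolic bundles by Moreira \cite{Mo}, in both cases by
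wall-crossing and induction on the rank. The link between kernels with a pole on
the diagonal and connections, which we use in Lemma \ref{kernel}, is also well
known \cite{BS,BB,BMW}. What is new here, as far as we know, is the direct proof of
the identity for $I$ in \S\ref{S:geom} and the deduction of Theorem \ref{main} from
it.

\subsection{The residue formula for rank 2}
Here is the argument for $r=2$. Put $\theta=c_1(\LL(1;0))$ and
$\xi=c_1(\LL(0;(1,-1)))$. An even power series $\phi(y)$ defines a characteristic
class of rank-2 bundles, $y$ being the difference of the Chern roots. Let
$\phi_{(2)}$ be the integral over $C$ of this class of the universal bundle. The
formula for line bundles and our identity for $I$ read
\begin{align*}
\int_Pe^{\kk\theta}G(\xi)&=-(-2\kk)^g\res_{y=0}
\frac{G(y)\,dy}{y^{2g-1}(1-e^{\kk y})},\\
\kk\int_Pe^{\kk\theta}\phi_{(2)}G(\xi)&=2\int_Pe^{\kk\theta}
\Bigl(\phi'G'-(g-1)\phi''G-(2g-1)\frac{\phi'}{y}G\Bigr)(\xi).
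\end{align*}
Evaluate the last integral by the first line and integrate by parts under the
residue. With $\phi=\phi^\nu$ and the $G$ supplied by the Riemann--Roch theorem,
one finds that \eqref{goal}, for the line bundle $\LL(k;(\lambda,-\lambda))$,
equals
\[
2(-2\kk)^g\res_{y=0}
\frac{e^{(2\lambda+1+\nu_1+\nu_2)y/2}}{(2\sinh(y/2))^{2g-1}(1-e^{\kk y})}
\Bigl(\frac{g\,\phi''(y)}{\kk}+\frac{e^{\kk y}\phi'(y)}{1-e^{\kk y}}\Bigr)dy.
\]

\subsection{Contents of the paper}
In \S\ref{S:prelim} we fix notation. In \S\ref{S:main} we state the theorem and
prove \eqref{idea} for $J$, and in \S\ref{S:geom} we prove it for $I$. The proof is
completed in \S\ref{S:proof}, where we also treat products of several tautological
classes.

\section{Preliminaries}\label{S:prelim}

\subsection{Parabolic bundles}\label{S:par}
A \emph{regular parabolic weight} is a vector $c=(c_1>\dots>c_r)\in\R^r$ with
$c_1-c_r<1$ and $\sum c_i=0$, such that $\sum_{i\in\Psi}c_i\notin\Z$ for every
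nonempty proper subset $\Psi\subset\{1,\dots,r\}$. Let $W$ be a rank-$r$ bundle on
$C$ with trivial determinant and a flag $0=F_0\subsetneq\dots\subsetneq F_r=W_p$.
It is \emph{$c$-stable} if every nonzero proper subbundle $W'$ satisfies
$\deg W'<\sum c_i$, the sum being over those $i$ with
$W'_p\cap F_{r-i+1}\neq W'_p\cap F_{r-i}$.

We use the following standard facts (see \cite{MS,Y} and \cite[\S2]{ST}).
\begin{itemize}
\item The $c$-stable bundles have a smooth projective moduli space $P$. On
$P\times C$ there is a universal bundle $U$, with a flag
$\F_1\subset\dots\subset\F_r=U_p$ along $P\times\{p\}$. We normalize it so that
$\F_1$ is trivial.
\item Let $E=\mathrm{End}_0(U)$ be the bundle of traceless endomorphisms, and let
$\E\subset E$ be the locally free subsheaf of those preserving the flag. For every
$s\in P$ we have $H^0(C,\E_s)=0$, and the Kodaira--Spencer map
$T_sP\to H^1(C,\E_s)$ is an isomorphism.
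\end{itemize}

\subsection{Vector bundles on the moduli space}
Let $V^*=\{\ell\in\R^r\mid\sum\ell_i=0\}$ and $\Lambda=V^*\cap\Z^r$. For $k\in\Z$
and $\lambda\in\Lambda$ put
\[
\LL(k;\lambda)=\det(U_p)^{k(1-g)}\otimes\det(\pi_!U)^{-k}\otimes
\bigotimes_{i=1}^r(\F_{r-i+1}/\F_{r-i})^{\lambda_i}.
\]
If $\rho_\nu$ is the irreducible representation of $GL_r$ with highest weight
$\nu$, then $U_\nu$ denotes the bundle associated to $U$ by $\rho_\nu$. We set
\[
\phi^\nu(A)=\tr\rho_\nu(e^A)\quad(A\in\mathfrak{sl}_r),\qquad
\vdet=\frac{\sum\nu_i}{r}\,(1,\dots,1,1-r)\in V^*.
\]

\subsection{Notation and diagonal bases}
Let $\fg=\mathfrak{sl}_r(\C)$, and let $\ft$, $\fb$, $\fn$ be its diagonal, lower
triangular and strictly upper triangular subalgebras. An element $\ell\in V^*$ is
the linear function $\scp{\ell}{x}=\sum\ell_ix_i$ on $\ft$. The diagonal matrix
with entries $\ell_i$ is denoted by $\check\ell$, and $Q_{\check\ell}$ is the
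derivative of a function $Q$ in this direction. The positive roots are the
$x_i-x_j$ with $i<j$, their half-sum is $\rho$, and $\lala=\lambda+\rho$. We put
\[
K(A)=\tfrac12\tr A^2,\qquad \varpi=\prod_{\alpha>0}\alpha,\qquad
w_\Phi=\prod_{\alpha>0}2\sinh(\alpha/2).
\]

Let $\bb=(\bta1,\dots,\bta{r-1})$ be an ordered basis of $V^*$ consisting of roots.
If $c=\sum t_j\bta j$, we write $[c]_\bb=\sum\lfloor t_j\rfloor\bta j$. The
\emph{flag} of $\bb$ is formed by the spans of $\bta j,\dots,\bta{r-1}$. A
\emph{diagonal basis} \cite{Sz} is a set $\DD$ of $(r-1)!$ ordered bases such that
no reordering of one member has the same flag as another member. This condition
enters our argument only as a hypothesis of Theorem \ref{verlinde}.

\subsection{Equivariant vector fields}
Let $\VV$ be the space of holomorphic germs $v\colon(\fg,0)\to(\fg,0)$ whose
homogeneous components commute with conjugation. We write $v'(A)\in\mathrm{End}(\fg)$
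for the derivative. If $u,v\in\VV$, then $u'v\colon A\mapsto u'(A)v(A)$ lies in
$\VV$. So does the gradient $\nabla\phi$ of an invariant function $\phi$, defined by
$d\phi_A(B)=\tr(\nabla\phi(A)B)$. For example, $\nabla K=\id$.

Each $v\in\VV$ preserves $\ft$, the fixed locus of the diagonal torus. Let $\dv v$
and $\Jac v$ be the trace and the determinant of the derivative of $v|_\ft$.
Differentiating the equivariance gives $v'(x)[B,x]=[B,v(x)]$. Hence, for $x\in\ft$,
\begin{equation}\label{rootspace}
v'(x)\text{ acts on the root space of $\alpha$ by the scalar }
\alpha(v(x))/\alpha(x).
\end{equation}
In particular, this quotient is holomorphic. For a holomorphic germ $G$ at
$0\in\ft$ we define
\begin{equation}\label{defL}
L_vG=\partial_vG-\tau_vG,\qquad
\tau_v=(g-1)\dv v+(2g-1)\sum_{\alpha>0}\frac{\alpha(v)}{\alpha},
\end{equation}
where $\partial_v$ is the derivative along the vector field $v|_\ft$.

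\begin{lemma}\label{linalg}
Let $v\in\VV$ be polynomial.
\begin{enumerate}[(i)]
\item If $A\in\fb$ has diagonal part $x$, then $v(A)$ lies in $\fb$ and has
diagonal part $v(x)$. Moreover,
$(g-1)\tr_\fg v'(A)+\tr_{\fg/\fb}v'(A)=\tau_v(x)$.
\item $\tr_\fg(v'(A)\ad B)=0$ for all $A,B\in\fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
A generic $A\in\fb$ is conjugate to $x$ by a lower unitriangular matrix, so (i)
reduces to the case $A=x$, where it follows from \eqref{rootspace}. In (ii) we may
similarly assume that $A=x$ is diagonal. If $y$ is the diagonal part of $B$, then
the trace is $\sum_\alpha\alpha(y)\,\alpha(v(x))/\alpha(x)$, and the terms of
$\alpha$ and $-\alpha$ cancel.
\end{proof}

\section{Main result and change of variables in residue formulas}\label{S:main}

\subsection{Main result}
For an ordered basis of roots $\bb$, let $Z_\bb\subset\ft\setminus\{\varpi=0\}$ be
the torus $\{|\bta j|=\varepsilon_j\text{ for all }j\}$ with its natural
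orientation, where $0<\varepsilon_{r-1}\ll\dots\ll\varepsilon_1\ll1$. Let $Q$ be an
invariant holomorphic germ with nonzero quadratic term, and let $f$ be a meromorphic
germ on $\ft$ with poles along $\varpi=0$. Following \cite{T}, set
\[
\iber_{\bb,Q}[f](\ell)=\frac1{(2\pi i)^{r-1}}\int_{Z_\bb}
\frac{f\,\exp(Q_{\check\ell})\;dQ_{\check\beta^{[1]}}\wedge\dots\wedge
dQ_{\check\beta^{[r-1]}}}{\prod_j\bigl(1-\exp Q_{\check\beta^{[j]}}\bigr)}.
\]
We write $\Hess(Q)=\Jac(\nabla Q)$ for the Hessian determinant of $Q|_\ft$, and
$N_r=(-1)^{\binom r2(g-1)}r^g$. The following is part I of the main theorem of
\cite[\S4]{ST}.

\begin{theorem}[Szenes--Trapeznikova]\label{verlinde}
For a regular weight $c$, a diagonal basis $\DD$, an integer $k>0$ and any
$\lambda\in\Lambda$,
\[
\chi(P,\LL(k;\lambda))=N_r\,\kk^{(r-1)(g-1)}\sum_{\bb\in\DD}
\iber_{\bb,K}\bigl[w_\Phi^{1-2g}(x/\kk)\,e^{\scp{\lala}{x}/\kk}\bigr](-[c]_\bb).
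\]
\end{theorem}

This is the theorem we shall prove.

\begin{theorem}[Trapeznikova]\label{main}
Let $c,\DD,k,\lambda$ be as in Theorem \ref{verlinde}, let $\nu$ be a dominant
weight of $GL_r$, and put $Q=\kk K-\delta\phi^\nu$. Then
\begin{multline*}
\chi\bigl(P,\LL(k;\lambda)\otimes\pi_!(U_\nu\otimes\KK^{\frac12})\bigr)=\\
N_r\,\ddelta\sum_{\bb\in\DD}\iber_{\bb,Q}
\bigl[\Hess(Q)^{g-1}w_\Phi^{1-2g}\,e^{\scp{\lala+\vdet}{x}}\bigr](-[c]_\bb).
\end{multline*}
\end{theorem}

\begin{remark}
Our conventions for $w_\Phi$ (with half roots) and for $\check\ell$ (the Euclidean
identification) are those of the worked examples in \cite{T}; for the latter see
also \cite[\S3.1]{T2}.
\end{remark}

\subsection{Change of variables in residue formulas}
Consider the meromorphic form on $\ft$
\[
\eta_\bb=e^{-\scp{[c]_\bb}{x}}\,
\frac{d\bta1\wedge\dots\wedge d\bta{r-1}}{\prod_j(1-e^{\bta j})}.
\]
For $u\in\VV$ with $u'(0)$ invertible and a holomorphic germ $G$ at $0\in\ft$, put
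\[
\Omega_\bb(u,G)=(\Jac u)^{g-1}\,G\,\varpi^{1-2g}\,u^*\eta_\bb,\qquad
J(u,G)=\frac{N_r}{(2\pi i)^{r-1}}\sum_{\bb\in\DD}\int_{Z_\bb}\Omega_\bb(u,G).
\]
By \eqref{rootspace}, each $\alpha(u)/\alpha$ is a unit, so near the origin
$\Omega_\bb(u,G)$ has poles only along $\varpi=0$. For $\ell\in V^*$ let
\[
G_\ell=e^{\scp{\ell+\rho}{x}}(\varpi/w_\Phi)^{2g-1},
\]
a holomorphic germ with $G_\ell(0)=1$. Since $Q_{\check\ell}=\scp{\ell}{\nabla Q}$,
the right-hand sides of Theorems \ref{verlinde} and \ref{main} are, respectively,
\begin{equation}\label{rhs}
J(\kk\,\id,G_\lambda)\qquad\text{and}\qquad\ddelta J(\nabla Q,G_{\lambda+\vdet}).
\end{equation}
For the first of these, rescale $x$ by $\kk$.

\begin{proposition}\label{propJ}
For $u,G$ as above and any $v\in\VV$,
\[
\ddelta J(u-\delta u'v,G)=J(u,L_vG).
\]
\end{proposition}

\begin{proof}
Let $\psi=\id-\delta v$. The chain rule gives
$\psi^*\Omega_\bb(u,G)=\Omega_\bb(u\circ\psi,\widetilde G)$, where
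\[
\widetilde G=(G\circ\psi)\,(\Jac\psi)^{1-g}
\Bigl(\frac{\varpi\circ\psi}{\varpi}\Bigr)^{1-2g}=G-\delta L_vG+O(\delta^2).
\]
For small $\delta$ the cycle $\psi(Z_\bb)$ is homotopic to $Z_\bb$ in the complement
of the poles, so $J(u\circ\psi,\widetilde G)=J(u,G)$. Differentiate this in
$\delta$, using $u\circ\psi=u-\delta u'v+O(\delta^2)$.
\end{proof}

\section{Integration by parts on the moduli space}\label{S:geom}

In this section we define $I$ and prove the analogue of Proposition \ref{propJ}. We
work in Dolbeault cohomology, and $\equiv$ means equality modulo $\db$-exact forms.
Forms of type $(1,1)$ commute and are nilpotent, so they may be substituted into
power series, and we may assume that all elements of $\VV$ are polynomial.

\subsection{Characteristic classes}
Call a local holomorphic frame $e_1,\dots,e_r$ of $U$ \emph{adapted} if
$e_{r-i+1},\dots,e_r$ span $\F_i$ along $P\times\{p\}$ for all $i$. If $z$ is a
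coordinate centred at $p$, then in such a frame the sections of $\E$ are the
matrices $B+zN$ with $B$ in $\fb$ and $N$ in $\fn$. Since $v(\fb)\subset\fb$, every
$v\in\VV$ defines a holomorphic, fibrewise polynomial self-map of $\E$, as well as
of $E$.

Glue the trivial connections of adapted frames by a partition of unity
$\{\sigma_l\}$. In an adapted frame, the resulting connection on $U$ has a matrix
$\Gamma^U=\sum\sigma_l\,h_l^{-1}dh_l$, where the $h_l$ are transition functions.
The $\db$-closed form $\frac i{2\pi}\db\Gamma^U$ represents the Atiyah class, and
its invariant polynomials represent the characteristic classes of $U$ \cite{At}.
Write its traceless part as
\[
a+b,\qquad a\in A^{0,1}(P\times C,\E\otimes\Omega^1_P),\quad
b\in A^{0,1}(P\times C,E\otimes\KK).
\]
Both summands are $\db$-closed. The form $a$ takes values in $\E$ because the
$h_l$, and hence their derivatives along $P$, are lower triangular on
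$P\times\{p\}$. The cocycle $h_l^{-1}dh_l$ also shows that $a$, contracted with a
vector in $T_sP$ and restricted to $\{s\}\times C$, is a fixed nonzero multiple of
the Kodaira--Spencer class of that vector.

Let $\xi$ be the diagonal part of $a|_{P\times\{p\}}$. It is a $\ft$-valued form on
$P$, and $\scp\lambda\xi$ represents $c_1(\LL(0;\lambda))$. With $\pi_*$ denoting
integration over $C$, we define, for $u\in\VV$,
\[
\Theta(u)=\pi_*\tr(u(a)\,b),\qquad I(u,G)=\int_Pe^{-\Theta(u)}G(\xi).
\]
Every entry of $b$ contains $dz$, and no entry of $a$ does. Therefore
\begin{equation}\label{push}
\pi_*\phi(a+b)=\Theta(\nabla\phi)\quad\text{for every invariant function }\phi.
\end{equation}

\begin{lemma}\label{classes}
In the cohomology of $P$,
\[
\ch\LL(k;\lambda)\Todd(P)=e^{-\kk\Theta(\id)}G_\lambda(\xi),\qquad
\ch\pi_!(U_\nu\otimes\KK^{\frac12})=e^{\scp{\vdet}{\xi}}\Theta(\nabla\phi^\nu).
\]
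\end{lemma}

\begin{proof}
The line bundle $\det U$ is pulled back from $P$, and
$\frac1r(\sum\nu_i)\,c_1(U)=\scp{\vdet}{\xi}$ because $\F_1$ is trivial. Thus
$\ch U_\nu=e^{\scp{\vdet}{\xi}}\phi^\nu(a+b)$, and the second formula follows from
\eqref{push} and the Grothendieck--Riemann--Roch theorem. In the same way
$c_1(\pi_!U)=\Theta(\id)+(1-g)c_1(U_p)$, so
$c_1(\LL(k;\lambda))=-k\Theta(\id)+\scp\lambda\xi$.

The quotient $E/\E$ is a bundle on $P\times\{p\}$ with Chern roots $\alpha(\xi)$,
$\alpha>0$. Since $TP=-\pi_!\E$ in $K$-theory, we get
\[
\ch TP=-\pi_*\ch E+(g-1)\ch E_p+\sum_{\alpha>0}e^{\alpha(\xi)}.
\]
As $\ch_2E=2rK(a+b)$, this gives $c_1(P)=-2r\Theta(\id)+2\scp\rho\xi$. As $E$ is
self-dual, $\pi_*\ch E$ contributes only to the odd components of $\ch TP$. The
class $\widehat A(P)$ depends only on the even ones, so it equals
$(\varpi/w_\Phi)^{2g-1}(\xi)$. Finally, $\Todd(P)=e^{c_1(P)/2}\widehat A(P)$.
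\end{proof}

By the Hirzebruch--Riemann--Roch theorem, the left-hand sides of Theorems
\ref{verlinde} and \ref{main} are therefore
\begin{equation}\label{lhs}
I(\kk\,\id,G_\lambda)\qquad\text{and}\qquad\ddelta I(\nabla Q,G_{\lambda+\vdet}).
\end{equation}

\subsection{Serre duality and the Cauchy kernel}
Let $s_j$ be local coordinates on $P$, and let $\iota_j$ be contraction with
$\partial/\partial s_j$. The $\db$-closed $(0,1)$-forms $a_j=\iota_ja$ give a
holomorphic frame of $R^1\pi_*\E\simeq TP$. Let $\omega_j$ be the Serre dual frame
of $\pi_*(\E^*\otimes\KK)$, so that
\begin{equation}\label{dual}
\pi_*(a_j\wedge\omega_l)=\delta_{jl},
\end{equation}
where the pairing of $\E$ with $\E^*$ is understood. The $a_j$ transform like the
$\partial/\partial s_j$, and the $\omega_j$ like the $ds_j$.

\begin{lemma}\label{exact}
Let $Y$ be $P$ or $P\times C$, and let $\mathcal G$ be a holomorphic vector bundle
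on $Y$. Pull $\E$ back to $Y\times C$ along $Y\to P$. If $\beta$ is a $\db$-closed
$(0,q)$-form on $Y\times C$ with values in $\mathcal G\otimes\E$, and
$\int_C\beta\wedge\omega_j=0$ for all $j$, then $\beta$ is $\db$-exact.
\end{lemma}

\begin{proof}
The map $\beta\mapsto\sum_j(\int_C\beta\wedge\omega_j)\,\partial/\partial s_j$ sends
the direct image on $Y$ of the Dolbeault complex of $\mathcal G\otimes\E$ to the
Dolbeault complex of $\mathcal G\otimes TP$, shifted by one. Since $H^0(C,\E_s)=0$,
both complexes have a single cohomology sheaf, in degree one, and there the map is
an isomorphism by \eqref{dual}. The sheaves are fine, so the map is also an
isomorphism on the cohomology of global sections.
\end{proof}

The form $\kappa=\sum_j\omega_j\wedge a_j$ is globally defined on $P\times C$ and
takes values in $\E^*\otimes\E=\mathrm{End}(\E)$. We show that it is essentially a
curvature. By a \emph{connection along $C$} we mean an operator locally of the form
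$dz\,\partial_z+\Gamma$, with $\Gamma$ a smooth matrix multiple of $dz$.

\begin{lemma}\label{kernel}
There are a connection along $C$ on $\E$, with local matrices $\Gamma^\E$, and a
form $\gamma$ on $C$ representing $c_1(\KK)$, such that
\[
\kappa=\tfrac i{2\pi}\db\Gamma^\E-\tfrac12\gamma\cdot\mathrm{Id}.
\]
\end{lemma}

\begin{proof}
On $P\times C\times C$, with points $(s,\zeta,z)$, consider \emph{kernels} $S$:
sections of $\mathrm{Hom}(\E_\zeta,\E_z)\otimes\KK_\zeta$ which are smooth off the
diagonal $\zeta=z$, and which near it have the form
\[
S=\frac{d\zeta}{\zeta-z}\,\mathrm{Id}+\Gamma,\qquad\Gamma\text{ smooth},
\]
in a holomorphic frame of $\E$ and a coordinate on $C$. Changing the frame or the
coordinate alters the polar term by a holomorphic one. Hence a kernel $S$ can be
built by a partition of unity, and $\frac i{2\pi}\db S$ extends across the diagonal
to a smooth $\db$-closed form $\kappa_0$.

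Write $S=S^\circ d\zeta$, so that $\kappa_0=\frac1{2\pi i}d\zeta\wedge\db S^\circ$.
Integrating over $z\in C$, we obtain from the formulas of Stokes and Cauchy
\[
\int_C\kappa_0\wedge\omega_l(z)
=\frac{d\zeta}{2\pi i}\,\lim_{\epsilon\to0}\oint_{|z-\zeta|=\epsilon}
\frac{\omega_l(z)}{z-\zeta}=\omega_l(\zeta).
\]
By \eqref{dual}, the $\db$-closed form $\sum_j\omega_j(\zeta)\wedge a_j(z)$ has the
same integrals. By Lemma \ref{exact}, with $Y=P\times C$ and
$\mathcal G=\E^*\otimes\KK$, the two forms differ by an exact one. After adding a
smooth section to $S$, we may assume that they are equal. Restriction to the
diagonal then gives $\kappa=\frac i{2\pi}\db\Gamma$, where $\Gamma$ now stands for
$\Gamma|_{\zeta=z}$.

A change of frame $h$ replaces $S$ by $h(z)^{-1}Sh(\zeta)$, and hence $\Gamma$ by
$h^{-1}\Gamma h+h^{-1}\partial_zh\,dz$. A change of coordinate $z\mapsto f(z)$
replaces $\Gamma$ by $\Gamma-\frac12d\log f'\cdot\mathrm{Id}$, because
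\[
\frac{df(\zeta)}{f(\zeta)-f(z)}=\frac{d\zeta}{\zeta-z}+\frac12\,d\log f'(\zeta)
+O(\zeta-z).
\]
Let $\Gamma^\KK$ be the matrix, in the frame $dz$, of a Chern connection on $\KK$.
Under the same change of coordinate it increases by $d\log f'$. So
$\Gamma^\E=\Gamma+\frac12\Gamma^\KK\cdot\mathrm{Id}$ defines a connection along $C$
on $\E$, and we take $\gamma=\frac i{2\pi}\db\Gamma^\KK$.
\end{proof}

\subsection{The derivation}
Fix $v\in\VV$ and set
\[
\Xi_j=\pi_*(v(a)\wedge\omega_j),\qquad R=\sum_j\Xi_j\wedge\iota_j.
\]
The $\Xi_j$ are $\db$-closed forms of odd degree which transform like the $ds_j$.
Hence $R$ is a globally defined even derivation, acting on bundle-valued forms on
$P$ and on $P\times C$. It is linear over smooth functions, and it commutes with
$\db$, with $\pi_*$ and with restriction to $P\times\{p\}$. For example, if $v=\id$
then $\Xi_j=ds_j$, and $R$ multiplies a $(q,q)$-form on $P$ by $q$.

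\begin{lemma}\label{action}
We have $R\xi\equiv v(\xi)$, and $R\,\Theta(u)\equiv\Theta(u'v)$ for all $u\in\VV$.
\end{lemma}

\begin{proof}
We may assume that $v$ is homogeneous of degree $n$. By \eqref{dual}, the form
$Ra=\sum_j\Xi_j\wedge a_j$ satisfies
$\pi_*(Ra\wedge\omega_l)=\Xi_l=\pi_*(v(a)\wedge\omega_l)$. Lemma \ref{exact}, with
$Y=P$ and $\mathcal G=\Omega^n_P$, gives
\[
Ra\equiv v(a).
\]
Restricting to $P\times\{p\}$ and taking diagonal parts, we get the first claim
from Lemma \ref{linalg}(i). Since $b$ contains no $ds_j$, we have $Rb=0$, and so
\[
R\,\Theta(u)=\pi_*\tr\bigl((u'(a)Ra)\,b\bigr)
\equiv\pi_*\tr\bigl((u'(a)v(a))\,b\bigr)=\Theta(u'v).\qedhere
\]
\end{proof}

\begin{lemma}\label{divergence}
We have $\sum_j\iota_j\Xi_j\equiv\tau_v(\xi)$.
\end{lemma}

\begin{proof}
The $\db$-closed form $F=v'(a)$ acts on both $\E$ and $E$. Since
$\iota_jv(a)=Fa_j$ and $a_j\wedge\omega_j=-\omega_j\wedge a_j$, Lemma \ref{kernel}
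gives
\begin{equation}\label{div1}
\sum_j\iota_j\Xi_j=-\pi_*\tr(F\kappa)\equiv
-\pi_*\tr\bigl(F\,\tfrac i{2\pi}\db\Gamma^\E\bigr)+(g-1)\tr_\fg F|_{P\times\{p\}}.
\end{equation}
Here we used that $\gamma$ is cohomologous to $2g-2$ times the point $p$.

The connection on $U$ induces a connection along $C$ on $E$, whose matrices satisfy
$\frac i{2\pi}\db\Gamma^E=\ad b$. Away from $P\times\{p\}$ we have $\E=E$, so the
difference of our two connections is a tensor, and we may form the scalar form
$\vartheta=\tr(F(\Gamma^E-\Gamma^\E))$. As $\tr(F\ad b)=0$ by Lemma
\ref{linalg}(ii),
\[
\tfrac i{2\pi}\db\vartheta=-\tr\bigl(F\,\tfrac i{2\pi}\db\Gamma^\E\bigr)
\qquad\text{away from }P\times\{p\}.
\]
Near $p$, a frame of $\E$ is obtained from an adapted frame of $E$ by the matrix
$M=\mathrm{Id}_\fb\oplus z\,\mathrm{Id}_\fn$. In this new frame, $F$ becomes
$M^{-1}FM$ and $\Gamma^E$ becomes $M^{-1}\Gamma^EM+M^{-1}dM$. Thus
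\[
\vartheta=\tr(F\,\mathrm{pr}_\fn)\,\frac{dz}z+\text{a smooth form},
\]
where $\mathrm{pr}_\fn$ is the projection onto $\fn$ along $\fb$. On
$P\times\{p\}$ the coefficient of $dz/z$ is $\tr_{\fg/\fb}F$. Since
$\frac i{2\pi}\db(dz/z)=-[P\times\{p\}]$ as currents, the push-forward of the exact
current $\frac i{2\pi}\db\vartheta$ yields
\[
-\pi_*\tr\bigl(F\,\tfrac i{2\pi}\db\Gamma^\E\bigr)\equiv
\tr_{\fg/\fb}F|_{P\times\{p\}}.
\]
Substitute this into \eqref{div1} and apply Lemma \ref{linalg}(i) to
$A=a|_{P\times\{p\}}$.
\end{proof}

\begin{proposition}\label{propI}
For all $u,v\in\VV$ and every holomorphic germ $G$ at $0\in\ft$,
\[
\ddelta I(u-\delta u'v,G)=\int_P\Theta(u'v)\,e^{-\Theta(u)}G(\xi)=I(u,L_vG).
\]
\end{proposition}

\begin{proof}
The first equality holds because $\Theta$ is linear. For any form $\beta$ on $P$,
\[
\sum_j\iota_j(\Xi_j\wedge\beta)=\Bigl(\sum_j\iota_j\Xi_j\Bigr)\wedge\beta-R\beta.
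\]
The left-hand side is a sum of contractions, so it has no component of top degree.
For $\db$-closed $\beta$, Lemma \ref{divergence} therefore gives
$\int_PR\beta=\int_P\tau_v(\xi)\,\beta$. Take $\beta=e^{-\Theta(u)}G(\xi)$. By
Lemma \ref{action},
\[
R\beta\equiv e^{-\Theta(u)}\bigl((\partial_vG)(\xi)-\Theta(u'v)\,G(\xi)\bigr),
\]
and the second equality follows from \eqref{defL}.
\end{proof}

\section{Proof of Theorem \ref{main} and generalizations}\label{S:proof}

\subsection{Proof of Theorem \ref{main}}
We first observe that
\begin{equation}\label{base}
I(\kk\,\id,G)=J(\kk\,\id,G)\qquad\text{for every holomorphic germ }G.
\end{equation}
By \eqref{rhs} and \eqref{lhs}, Theorem \ref{verlinde} is this equality for
$G=G_\lambda$, $\lambda\in\Lambda$. Both sides are linear in $G$ and depend only on
a fixed finite jet of $G$. For $I$ this holds because $\xi$ is nilpotent. For $J$
it holds because $Z_\bb$ is invariant under $x\mapsto e^{it}x$, so that only the
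part of $\Omega_\bb$ of homogeneity zero contributes. The germs
$G_\lambda=G_0\,e^{\scp\lambda x}$ span all jets, since $G_0(0)\neq0$ and the
functions $e^{x_i-x_{i+1}}-1$ are local coordinates. This proves \eqref{base}.

Now put $u=\kk\,\id$, $v=\nabla\phi^\nu/\kk$ and $G=G_{\lambda+\vdet}$. Then
$\nabla Q=u-\delta u'v$. Proposition \ref{propI}, equation \eqref{base} and
Proposition \ref{propJ} give, in turn,
\[
\ddelta I(\nabla Q,G)=I(u,L_vG)=J(u,L_vG)=\ddelta J(\nabla Q,G).
\]
By \eqref{lhs} and \eqref{rhs}, this is Theorem \ref{main}.\qed

\subsection{Generalizations}
Iterating the argument gives the formula for products, \cite[Theorem 6.1]{T}.

\begin{theorem}\label{maingen}
Let $\nu[1],\dots,\nu[m]$ be dominant weights, let $\mathbf{v}_{\mathrm{det}}$ be
the sum of their vectors $\vdet$, and put
$\mathbf Q=\kk K-\sum_j\delta_j\phi^{\nu[j]}$. For $c,\DD,k,\lambda$ as in Theorem
\ref{verlinde},
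\begin{multline*}
\chi\Bigl(P,\LL(k;\lambda)\otimes\bigotimes_{j=1}^m
\pi_!(U_{\nu[j]}\otimes\KK^{\frac12})\Bigr)=\\
N_r\,\frac{\partial^m}{\partial\delta_1\cdots\partial\delta_m}\Big|_{\delta=0}
\sum_{\bb\in\DD}\iber_{\bb,\mathbf Q}\bigl[\Hess(\mathbf Q)^{g-1}w_\Phi^{1-2g}\,
e^{\scp{\lala+\mathbf{v}_{\mathrm{det}}}{x}}\bigr](-[c]_\bb).
\end{multline*}
\end{theorem}

\begin{proof}
Let $u=\nabla\mathbf Q$. By Lemma \ref{classes}, the difference of the two sides is
the indicated derivative of $(I-J)(u,G_{\lambda+\mathbf{v}_{\mathrm{det}}})$. For
small $\delta$, the germ $v_j=(u')^{-1}\nabla\phi^{\nu[j]}$ lies in $\VV$, and
$\partial u/\partial\delta_j=-u'v_j$. So for any $G$ holomorphic in $(x,\delta)$
near the origin, Propositions \ref{propJ} and \ref{propI} give
\[
\frac{\partial}{\partial\delta_j}\bigl[(I-J)(u,G)\bigr]=
(I-J)\Bigl(u,\frac{\partial G}{\partial\delta_j}+L_{v_j}G\Bigr).
\]
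By iteration, every derivative of $(I-J)(u,G)$ at $\delta=0$ has the form
$(I-J)(\kk\,\id,\widetilde G)$, and this vanishes by \eqref{base}.
\end{proof}

Finally, Proposition \ref{propI} alone expresses \eqref{goal} through line bundles,
with coefficients independent of $c$. They have the shape familiar from the first
Chern class of the bundles of conformal blocks \cite{MOP}. Write
$\phi^\nu|_\ft=\sum_{\mu\in V^*}m_\mu e^{\scp\mu x}$, let $\bar\nu$ be the
orthogonal projection of $\nu$ to $V^*$, and put
$C_\nu=\|\bar\nu+\rho\|^2-\|\rho\|^2$.

\begin{corollary}\label{cor}
With $\ell=\lambda+\vdet$, the Euler characteristic \eqref{goal} equals
\[
\frac1{k+r}\sum_\mu m_\mu\Bigl((\ell+\rho)\cdot\mu+\tfrac12\|\mu\|^2
-(g-\tfrac12)C_\nu\Bigr)\,\chi(P,\LL(k;\ell+\mu)).
\]
\end{corollary}

\begin{proof}
Let $\phi=\phi^\nu$ and $v=\nabla\phi$, so that $\dv v$ is the Laplacian of $\phi$
on $\ft$. By the Weyl character formula, $w_\Phi\phi$ and $w_\Phi$ are
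eigenfunctions of the Laplacian, with eigenvalues $\|\bar\nu+\rho\|^2$ and
$\|\rho\|^2$. Hence $2\,\partial_vw_\Phi/w_\Phi=C_\nu\phi-\dv v$, and \eqref{defL}
gives
\[
L_vG_\ell=\Bigl(\scp{\ell+\rho}{v}+\tfrac12\dv v-(g-\tfrac12)C_\nu\phi\Bigr)G_\ell.
\]
Expand $\phi$ in exponentials, and apply Proposition \ref{propI} with $u=\kk\,\id$
and \eqref{lhs}.
\end{proof}

\end{document}
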